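# The TV-JKO scheme converges, although its minimum principle fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier and Poon proved that the JKO scheme for the total variation converges to the TV Wasserstein flow, provided its iterates stay bounded away from zero. They conjectured a minimum principle that would supply this bound. We show that the minimum principle is false in every dimension $d\ge2$. We then prove that the unmodified scheme nevertheless converges, on the flat torus in every dimension, with no assumption on the iterates. The initial density may have zeros. The energies converge, and the limit satisfies the energy identity and is bounded away from zero at every positive time.

## 1. Introduction

Let $J(u)=\int|Du|$. Starting from a probability density $\rho_0$, the TV-JKO scheme is
$$\rho_k=\operatorname*{argmin}_{\rho}\Big\{J(\rho)+\frac1{2\tau}W_2^2(\rho,\rho_{k-1})\Big\},\qquad \rho^\tau(t)=\rho_{\lceil t/\tau\rceil}.\tag{1.1}$$
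The minimum is over probability densities. The minimizer exists by compactness and is unique by strict convexity [Sa, Ch. 7]. Formally, (1.1) discretizes the equation
$$\partial_t\rho=\operatorname{div}(\rho\nabla p),\qquad p=-\operatorname{div}\frac{\nabla\rho}{|\nabla\rho|},\tag{1.2}$$
proposed in [BFS].

**Previous results.** Carlier and Poon [CP] considered BV data, bounded above and away from zero, on a convex domain. They proved subsequential convergence of (1.1) to (1.2) *assuming* a uniform positive lower bound on the iterates. They proved the minimum principle $\inf\rho_1\ge\inf\rho_0$ in dimension one and for radial data, and conjectured that it holds more generally.

Lin and Santambrogio [LS], who restate the conjecture, proved existence for (1.2) on the torus when $0<\alpha\le\rho_0\le\beta$. They add to $J$ a barrier that forces a lower bound, let $\tau\to0$, and then remove the barrier. This leaves open both the conjecture and the convergence of (1.1).

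**Results.** Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\ge2$. Infima and suprema of functions are essential ones. For $p\in L^2$, we write $p\in\partial J(\rho)$ if $\int pu\le J(u)$ for all $u\in BV\cap L^2$, with equality for $u=\rho$. Equivalently, $p=-\operatorname{div}z$ with $|z|\le1$ and $\int p\rho=J(\rho)$.

For $u\geq0$, let $\lambda_i(u)=\int_{\mathbb T^{d-1}}\inf_{x_i}u$ be the average of the infimum of $u$ along lines in the $i$-th coordinate direction. Our hypothesis is
$$\rho_0>0\ \text{a.e.},\qquad \lambda_i(\rho_0)>0\quad(i=1,\dots,d).\tag{ND}$$
It holds if $\inf\rho_0>0$. It also holds if $\log\rho_0\in BV$, or if $\rho_0$ is continuous and vanishes only on a null subset of $(0,1)^d$.

**Theorem 1.** *Let $\rho_0\in BV\cap L^\infty(\mathbb T)$ be a probability density satisfying (ND). Every sequence $\tau\to0$ has a subsequence along which*
$$\rho^\tau(t)\to\rho(t)\ \text{in }L^1,\qquad J(\rho^\tau(t))\to J(\rho(t)),$$
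*locally uniformly in $t\ge0$. The limit lies in $C([0,\infty);L^1)$, starts at $\rho_0$, and has the following properties.*

*(a) There is $p\in L^2_{\rm loc}((0,\infty);H^1)$ with $p(t)\in\partial J(\rho(t))$ for a.e. $t$, and $\partial_t\rho=\operatorname{div}(\rho\nabla p)$ in distributions.*

*(b) For every $t\geq 0$, $\ J(\rho(t))+\int_0^t\!\int\rho|\nabla p|^2=J(\rho_0)$.*

*(c) For every convex $H:\mathbb R\to\mathbb R$, the function $t\mapsto\int H(\rho(t))$ is nonincreasing. In particular, $\inf\rho_0\le\rho\le\sup\rho_0$.*

*(d) For every $t>0$, $\inf\rho(t)>0$. Moreover, $\rho(t)\equiv1$ after a finite time.*

If $\inf\rho_0>0$, then (b) and (c) give $p\in L^2(0,\infty;H^1)$, so $\rho$ is a weak solution in the sense of [CP, LS]. If $\inf\rho_0=0$, even existence is not covered by those papers.

The proof is the same for tori with other side lengths. By even reflection and uniqueness of the iterates, it also covers rectangular boxes with no-flux boundary conditions.

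**Theorem 2.** *Let $d\ge2$, and let $\Omega$ be $\mathbb T$ or any bounded Lipschitz domain in $\mathbb R^d$. For every sufficiently small $\tau$, there is a smooth probability density $\rho_0$ on $\Omega$ whose first iterate satisfies*
$$0<\inf\rho_1<\inf\rho_0 .$$

We do not prove uniqueness for (1.2), which is why Theorem 1 involves subsequences. Nor do we prove convergence on general convex domains, for data of infinite energy, or for data vanishing on a set of positive measure.

**Method.** The entropies that detect lower bounds are not displacement convex, so the flow interchange method of [MMS] does not apply directly. We regularize an arbitrary convex entropy in $H^{-1}$ at a length $\varepsilon$ with $\tau^{1/2}\ll\varepsilon\ll\tau^{1/3}$.

- Since $\varepsilon\gg\tau^{1/2}$, the failure of displacement convexity is negligible.
- Since $\varepsilon\ll\tau^{1/3}$, the level sets of each iterate are nearly flat and parallel at scale $\varepsilon$, outside a small set (Sections 2 and 3).

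An identity with cubic remainder then gives a discrete entropy inequality (Section 4). Its dissipation term excludes thin layers of vacuum, which could otherwise carry perimeter that is lost in the limit (Section 5). For related flows, such a loss is usually excluded by assumption; see [CL]. Section 6 proves Theorem 2 and can be read independently.

Semiconvex approximations for flow interchange are also the subject of the recent preprint [Li]. Its full text was not available to me, and nothing from it is used here.

**Notation.** Functions on $\mathbb T$ are identified with their periodic extensions. We write $u_\delta=\eta_\delta*u$, where $\eta_\delta$ is a standard even mollifier supported in $B_\delta$. For the coarea formula, slicing and Reshetnyak's continuity theorem, see [AFP].

To a smooth function $g$ and a number $\iota>0$ we associate the *regularized normal*
$$v=\sqrt{|\nabla g|^2+\iota^2},\qquad n=\frac{(\nabla g,\iota)}v\in\mathbb R^{d+1},\qquad \Pi=I-n\otimes n .$$
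Vectors and matrices on $\mathbb R^d$ are padded with zeros, $\partial_{d+1}=0$, and $|\cdot|$ is the Frobenius norm on matrices. Differentiation gives
$$v\,Dn=\Pi D^2g,\qquad \Delta v=n\cdot\nabla\Delta g+v|Dn|^2.\tag{1.3}$$

## 2. One step of the scheme

In Sections 2–4, $\tau$ is small, $\mu\le\beta$ is a probability density, and $\rho$ minimizes $J+W_2^2(\cdot,\mu)/2\tau$. No lower bound is assumed. Put
$$h=\tau^{1/3},\qquad m=|D\rho|,\qquad D\rho=\nu m,\qquad E_s=\{\rho>s\}.$$

The first lemma is a form of the optimality condition in [CP]. A similar minimax argument appears in [ZN].

**Lemma 2.1.** *There is a periodic function $p$, with $D^2p\ge-I/\tau$ and $|\nabla p|\le C/\tau$, such that $T=\mathrm{id}+\tau\nabla p$ is the optimal map from $\rho$ to $\mu$. It satisfies $W_2^2(\rho,\mu)=\tau^2\int\rho|\nabla p|^2$ and*
$$\int pu\le J(u)\quad\text{for all }0\le u\in BV,\qquad \int p\rho=J(\rho).\tag{2.1}$$

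*Proof.* The periodic functions with $D^2p\ge-I/\tau$ and $p(0)=0$ are $C/\tau$-Lipschitz. They form a compact convex set $\mathcal K\subset C(\mathbb T)$. Let $Qp(y)=\min_x\{p(x)+|x-y|^2/2\tau\}$. By Kantorovich duality,
$$J(u)+\frac{W_2^2(u,\mu)}{2\tau}=\max_{p\in\mathcal K}\Big\{J(u)-\int pu+\int\mu\,Qp\Big\}.$$
The expression in braces is convex and $L^1$-lower semicontinuous in $u$, and concave and continuous in $p$. By the minimax theorem, there is $p$ such that $(\rho,p)$ is a saddle point.

Thus $p$ is an optimal potential, which gives the statements about $T$. Also, $\rho$ minimizes $J(u)-\int pu$ among probability densities. Add a constant to $p$ to make this minimum zero. Homogeneity then gives (2.1). ∎

We record three consequences. First, (2.1) and the coarea formula give
$$\int_{E_s}p=\operatorname{Per}(E_s)\quad\text{for a.e. }s>0.\tag{2.2}$$
We only use levels for which (2.2) holds.

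Second, let $u=\rho$ or $u=\mathbf 1_{E_s}$, and let $\phi$ be Lipschitz. Testing (2.1) with $(1\pm t\phi)u$ for small $t$ gives
$$\Big|\int up\phi-\int\phi\,d|Du|\Big|\le\int u|\nabla\phi|.\tag{2.3}$$

Third, for a smooth vector field $X$, test (2.1) with $\rho\circ(\mathrm{id}+tX)^{-1}$ and differentiate at $t=0$. This gives
$$\int\rho\operatorname{div}(pX)=\int(\operatorname{div}X-\nu\cdot DX\,\nu)\,dm.\tag{2.4}$$

**Lemma 2.2.** *We have $\rho\le\beta$. With $\Lambda=\tau^{-1}\int(\mu\log\mu-\rho\log\rho)$,*
$$\int\rho p^2\le C\Big(1+J(\rho)+\Lambda+\int\rho|\nabla p|^2\Big).$$

*Proof.* The measure $\Delta p$ dominates its absolutely continuous part $\Delta_{ac}p$. By the Jacobian equation [CMS], $\rho$-a.e.,
$$\tau\Delta_{ac}p\ge\log\det(I+\tau D^2_{ac}p)=\log\frac{\rho}{\mu\circ T}.$$
Suppose $u\geq0$ is bounded, vanishes where $\rho$ does, and satisfies $\int pu=J(u)$. Then $J(u)-J(e^{t\Delta}u)\le\int p(u-e^{t\Delta}u)$, so
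$$0\le\limsup_{t\downarrow0}\frac{J(u)-J(e^{t\Delta}u)}t\le-\int u\,\Delta_{ac}p\le\frac1\tau\int u\log\frac{\mu\circ T}{\rho}.\tag{2.5}$$
For $u=\mathbf 1_{E_s}$ with $s>\beta$, this forces $|E_s|=0$. Hence $\rho\le\beta$. For $u=\rho$, the right side of (2.5) is $\Lambda$.

Let $v,n$ be associated with $g=e^{s\Delta}\rho$. By (1.3), $\partial_sv=\Delta v-v|Dn|^2$. Hence
$$\int_0^t\!\!\int v|Dn|^2\le J(\rho)+\iota-J(e^{t\Delta}\rho).$$
Integration by parts gives
$$\int(\operatorname{div}X-n\cdot DX\,n)\,v=\int(\operatorname{div}n)\,X\cdot\nabla g .$$
Average this over $s\in(0,t)$ and apply Cauchy–Schwarz. Let $\iota\to0$ and then $t\to0$. By Reshetnyak's theorem, (2.4) and (2.5),
$$\Big|\int pX\cdot\nu\,dm\Big|^2\le d\Lambda\int|X|^2dm .$$
Thus $\int p^2dm\le d\Lambda$. Finally, (2.3) with $\phi=p$ gives $\int\rho p^2\le\int p\,dm+\int\rho|\nabla p|$. ∎

Let $\mathcal M$ be the class of sets $E\subset\mathbb R^d$ of locally finite perimeter such that
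$$\operatorname{Per}(E;B)\le\operatorname{Per}(F;B)+|E\triangle F|$$
whenever $E\triangle F\Subset B$ and $B$ is a ball of radius less than $1$.

**Lemma 2.3.** *We have $p\le C/h$ everywhere, and $|p|\le C/h$ within distance $h$ of $\operatorname{spt}\rho$. There is $\ell=c(d)h$ such that $E_s/\ell\in\mathcal M$ for a.e. $s$, and for all $x$ and $t\le\ell$,*
$$\sup_{B_t(x)}\rho\le\frac C{t^d}\int_{B_{2t}(x)}\rho,\qquad m(B_t(x))\le\frac Ct\int_{B_{2t}(x)}\rho.\tag{2.6}$$

*Proof.* Semiconvexity and (2.1) give
$$p\le\eta_h*p+Ch^2/\tau\le J(\eta_h)+C/h\le C/h.$$
Together with (2.3) for a cutoff $\phi$, this proves the second inequality in (2.6).

Let $E=E_s$, $x\in\operatorname{spt}\mathbf 1_E$ and $w(t)=|E\cap B_t(x)|$. Test (2.1) with $\mathbf 1_{E\setminus B_t}$, and use (2.2) and the isoperimetric inequality. For a.e. small $t$,
$$c\,w^{1-1/d}\le\operatorname{Per}(E\cap B_t)\le2w'+\int_{E\cap B_t}p.\tag{2.7}$$
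The last term is at most $C(t/h)w^{1-1/d}$, so it can be absorbed when $t\le ch$. Integrating gives $w(t)\ge ct^d$ in this range. This implies the first inequality in (2.6).

Inequality (2.7) also gives $\int_{E\cap B_t}p\ge-Ct^{d-1}$. Taking $t$ comparable to $h$, we find $x'\in B_h(x)$ with $p(x')\ge-C/h$. For $|y|\le3h$, semiconvexity yields
$$p(x'+y)\ge2p(x')-p(x'-y)-|y|^2/\tau\ge-C/h.$$
The points $x$ considered are dense in $\operatorname{spt}\rho$, so the bound on $|p|$ follows.

By (2.1) and (2.2), $E_s$ minimizes $\operatorname{Per}(F)-\int_Fp$. On a ball of radius less than $h/2$, either $|p|\le C/h$ or $E_s$ is empty. Hence $E_s/\ell\in\mathcal M$ if $c(d)$ is small. ∎

## 3. The level sets are nearly parallel

**Proposition 3.1.** *For $0<R\le h$, let $G$ be the closed set of points $x$ for which some unit vector $e$ satisfies*
$$|\nu(y)-e|\le(|x-y|/R)^{1/5}\quad\text{for $m$-a.e. }y.$$
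*Then $m(\mathbb T\setminus G)\le C(R/h)^{6.9}J(\rho)$.*

For a single minimizing boundary, estimates of this type are due to Cheeger and Naber [CN]; see also [FMS]. We need to control all level sets together, so we give a proof.

We use the following classical facts [Ma, Chs. 21, 26, 28]. Sets are normalized so that $\partial E=\operatorname{spt}D\mathbf 1_E$, and $\nu_E$ denotes the inner normal.

1. The class $\mathcal M$ is compact in $L^1_{\rm loc}$, and limits of boundary points are boundary points of the limit. For $x\in\partial E$ and $t<1$, $\operatorname{Per}(E;B_t(x))$ is comparable to $t^{d-1}$.
2. Blow-ups at boundary points are perimeter-minimizing cones. A point is regular exactly when some blow-up is a half-space. The singular set is closed, is empty for $d\le7$, and has Hausdorff dimension at most $d-8$ otherwise.
3. If $E_j\to E$ in $\mathcal M$ and $x\in\partial E$ is regular, then for large $j$ the sets $E_j$ are epigraphs over the tangent plane in a fixed neighbourhood of $x$. The graph functions are bounded in $C^{1,1/4}$.

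We also use that a nonempty minimizing cone contained in a half-space through its vertex equals that half-space [Gi, Thm. 15.5].

*Proof.* Call two sets *nested* if one contains the other. For $E\in\mathcal M$, call $x\in\partial E$ *$r$-flat* if it is regular and
$$|\nu_F(y)-\nu_E(x)|\le(|x-y|/r)^{1/5}\tag{3.1}$$
for every $F\in\mathcal M$ nested with $E$ and every $y\in\partial^*F$. Let $N(E,r)$ be the set of boundary points that are not $r$-flat. It increases with $r$.

*Step 1. If $E_j\to E$, $r_j\to0$, and $N(E_j,r_j)\ni x_j\to x$, then $x$ is singular for $E$.*

Suppose $x$ is regular. By fact 3, $x_j$ is regular for large $j$, so (3.1) fails for some $F_j$ and $y_j$. Necessarily $|x_j-y_j|\le32r_j$.

Along a subsequence, $F_j\to F$, where $F$ is nested with $E$ and $x\in\partial F$. A blow-up of $F$ at $x$ is nested with the tangent half-space of $E$, so the two coincide. By facts 2 and 3, near $x$ the boundaries of $E_j$ and $F_j$ are ordered graphs over one plane, bounded in $C^{1,1/4}$.

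Let $w\ge0$ be the difference of the graph functions. Taylor's formula gives $t|\nabla w|\le w+Ct^{5/4}$ for small $t$. Hence $|\nabla w|\le Cw^{1/5}$ where $w$ is small. At the projection of $y_j$ we have $w\le C|x_j-y_j|$. Therefore
$$|\nu_{F_j}(y_j)-\nu_{E_j}(x_j)|\le C|x_j-y_j|^{1/5}.$$
For large $j$, this contradicts the failure of (3.1).

*Step 2. There is $r_*>0$ such that, for every $E\in\mathcal M$, the set $N(E,r_*)\cap\overline B_1$ has a finite, possibly empty, cover by balls with radii $r_i\le1/2$ and $\sum r_i^{d-7.9}\le1$.*

Otherwise, choose $E_j$ for which this fails with $r_*=1/j$, and pass to a limit $E$. By fact 2, the singular set of $E$ in $\overline B_1$ has such a cover by open balls. By Step 1, these balls cover $N(E_j,1/j)\cap\overline B_1$ for large $j$. This is a contradiction.

*Step 3. Iteration.* Fix $r\le r_*$. Dilations by factors at least $1$ preserve $\mathcal M$. So if $r/r_*\le t\le1$, Step 2 covers the part of $N(E,r)$ in a ball of radius $t$ by balls of radii $tr_i$.

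Start with a unit ball and repeat this replacement until all radii $t_i$ are less than $r/r_*$. The bound $\sum t_i^{d-7.9}\le1$ is preserved. By fact 1, the perimeter of $E$ in the final balls is at most
$$C\sum t_i^{d-1}\le Cr^{6.9}.$$
For $r>r_*$, the bound $Cr^{6.9}$ is trivial.

Apply this to $E_s/\ell$ with $r=R/\ell$. By fact 1, one period of $\partial E_s$ is covered by at most $C\ell^{1-d}\operatorname{Per}(E_s)$ balls of radius $\ell$. The level sets are nested, and $\nu=\nu_{E_s}$ a.e. on $\partial^*E_s$ for a.e. $s$. Thus flat points, scaled back, belong to $G$. It follows that
$$\operatorname{Per}(E_s;\mathbb T\setminus G)\le C(R/h)^{6.9}\operatorname{Per}(E_s).$$
Integrate in $s$. ∎

## 4. A discrete inequality for convex entropies

Call $H\in C^\infty(\mathbb R)$ *admissible* if $H(0)=H'(0)=0$ and $c_0\le1/H''\le c_1$ for some positive constants $c_0,c_1$. In this section, constants and the required smallness of $\tau$ may depend on $H,\beta,d$. Fix
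$$\delta=\tau^3,\qquad\varepsilon=\tau^{0.49},\qquad r=\tau^{0.485},\qquad R=\tau^{0.48},$$
$$L=\log(1/\tau),\qquad\omega=(4r/R)^{1/5},\qquad\zeta=e^{-L^2}.$$
Then $\omega L\to0$ and $(R/h)^{6.9}=\tau^{1.012}\ll\varepsilon^2$. The number $\zeta$ is smaller than every power of $\tau$, while $\tau^{-C}e^{-cr/\varepsilon}\ll\zeta$.

With $H^*$ the Legendre transform, define
$$F_\tau(u)=\max_{\psi\in H^1}\int\Big(\psi u_\delta-H^*(\psi)-\frac{\varepsilon^2}2|\nabla\psi|^2\Big).$$
For $0\le u\le\beta$,
$$\int H(u)-C\varepsilon J(u)\le F_\tau(u)\le\int H(u).\tag{4.1}$$
The upper bound follows from Jensen's inequality. For the lower bound, take $\psi=H'(u_\varepsilon)$ and use $\int|\nabla u_\varepsilon|^2\le CJ(u)/\varepsilon$.

Let $\psi$ be the maximizer for $u=\rho$. Put
$$f=\rho_\delta,\quad\sigma=(H')^{-1}(\psi),\quad q=1/H''(\sigma),\quad V=\nabla\psi,\quad K=\varepsilon^2D^2\psi.$$
These functions are smooth, and
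$$\sigma-\varepsilon^2\Delta\psi=f,\qquad\nabla\sigma=qV,\qquad(q-\varepsilon^2\Delta)V=\nabla f.\tag{4.2}$$
We have $\int\sigma=1$. The maximum principle gives $0\le\sigma\le\beta$, so $c_0\psi\le\sigma\le c_1\psi$. By (2.6), $|\nabla f|\le m_\delta\le C/\delta$.

Define the dissipation
$$\mathcal D=\int_0^\beta sH''(s)\int_{\{\sigma=s\}}|\mathrm{II}|^2\,d\mathcal H^{d-1}\,ds,$$
where $\mathrm{II}$ is the second fundamental form. By Sard's theorem, almost every level set is smooth.

**Proposition 4.1.** *We have $J(\sigma)\le J(\rho)$, $\ \|\sigma-\rho\|_1\le C\varepsilon J(\rho)$, and*
$$F_\tau(\rho)+\frac\tau2\mathcal D\le F_\tau(\mu)+\frac{CL}{\varepsilon^2}W_2^2(\rho,\mu)+C\tau^{1.03}(1+J(\rho)).\tag{4.3}$$

*Proof.* Let $v,n,\Pi$ be associated with $\psi$, where $0<\iota\le\zeta$. All estimates are uniform in $\iota$. We repeatedly use that, for a constant $c>0$, the kernel of $(c-\varepsilon^2\Delta)^{-1}$ is positive and decays exponentially at scale $\varepsilon$.

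*Step 1. Integral estimates.* By (1.3), (4.2) and $n\cdot V\ge v-\iota$,
$$\varepsilon^2v|Dn|^2+(q-\varepsilon^2\Delta)(v-\iota)\le m_\delta.\tag{4.4}$$
Integrating and letting $\iota\to0$ gives $J(\sigma)\le J(\rho)$. Consequently $\|(1-\varepsilon^2\Delta)V\|_1\le CJ(\rho)$. The gradient of the kernel has $L^1$ norm $C/\varepsilon$, so $\|DV\|_1\le CJ(\rho)/\varepsilon$. Since $\sigma-f=\varepsilon^2\operatorname{div}V$, we get $\|\sigma-\rho\|_1\le C\varepsilon J(\rho)$.

With $G$ as in Proposition 3.1, set
$$U=\{\operatorname{dist}(\cdot,G)\le r\},\qquad\Gamma=(\varepsilon^2v|Dn|^2+m_\delta)\,dx .$$
We claim that
$$\Gamma(\mathbb T)\le2J(\rho),\qquad\Gamma(\mathbb T\setminus U)\le C\tau^{1.012}J(\rho).\tag{4.5}$$
The first bound follows from (4.4). For the second, solve
$$(c_0-\varepsilon^2\Delta)\chi=c_0\mathbf 1_{\{\operatorname{dist}(\cdot,G)>r/2\}}.$$
Then $0\le\chi\le1$, $\chi\ge1/2$ outside $U$, and $\chi\le\zeta$ within distance $r/4$ of $G$. Since $(q-\varepsilon^2\Delta)\chi\ge0$, testing (4.4) with $\chi$ gives
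$$\int\chi\,d\Gamma\le2\int\chi m_\delta\le2m(\mathbb T\setminus G)+2\zeta J(\rho).$$
Proposition 3.1 now yields (4.5).

*Step 2. Pointwise estimates.* We show that
$$|K|\le CL\sigma\quad\text{everywhere},\tag{4.6}$$
and that, for $x\in U$ and $m$-a.e. $y\in B_\delta(x)$,
$$|\Pi K(x)|+|K(x)|\,|\nu(y)-n(x)|\le C\omega L\sigma(x)+C\zeta^{1/5}.\tag{4.7}$$

Since $(c_1-\varepsilon^2\Delta)\psi\ge f$, positivity of the kernel and (2.6) give
$$\psi(x)\ge c\varepsilon^{-d}\int_{B_{10\varepsilon}(x)}f\ge c\sup_{B_{4\varepsilon}(x)}\rho.\tag{4.8}$$
In particular, $\varepsilon^2|\Delta\psi|\le C\psi$. Harnack's inequality and the interior gradient estimate imply
$$\varepsilon\sup_{B_\varepsilon(x)}|V|\le C\sigma(x).$$

By (2.6) and (4.8), $\int_{B_t(x)}m_\delta\le C\sigma(x)t^{d-1}$ for $t\le\varepsilon$, and $m_\delta\le C\sigma(x)/\delta$ on $B_\delta(x)$. Summing over dyadic annuli gives
$$\int_{B_\varepsilon(x)}\frac{m_\delta(y)}{|x-y|^{d-1}}\,dy\le CL\sigma(x).$$
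Now apply the standard estimate
$$|\nabla g(x)|\le\frac C\varepsilon\sup_{B_\varepsilon(x)}|g|+C\int_{B_\varepsilon(x)}\frac{|\Delta g(y)|}{|x-y|^{d-1}}\,dy\tag{4.9}$$
to the components of $V$. With (4.2), this proves (4.6).

Let $x\in U$. There is a unit vector $e$ with $|\nu-e|\le\omega$ $m$-a.e. in $B_{3r}(x)$. For every unit $\xi\in\mathbb R^d$ orthogonal to $e$,
$$|\xi\cdot\nabla f|\le\omega m_\delta\le2\omega\,e\cdot\nabla f\quad\text{in }B_{2r}(x).$$
The operator $(q-\varepsilon^2\Delta)^{-1}$ is positive and dominated by $(c_0-\varepsilon^2\Delta)^{-1}$. Applying it to $(2\omega e\pm\xi)\cdot\nabla f$ gives
$$|\xi\cdot V|\le2\omega\,e\cdot V+\zeta\quad\text{in }B_r(x).\tag{4.10}$$
Using (4.9) with $g=\xi\cdot V$, we obtain
$$|K(x)\xi|\le C\omega L\sigma(x)+C\zeta.\tag{4.11}$$

If $e\cdot V(x)\ge\zeta/\omega$, then (4.10) and $\iota\le\zeta$ give $|n(x)-e|\le C\omega$. In this case (4.7) follows from (4.6), (4.11) and the symmetry of $K$.

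Otherwise, $g=e\cdot V+\zeta/\omega$ is nonnegative in $B_r(x)$, and $g(x)\le2\zeta/\omega$. Also $[\nabla g]_{C^{1/2}}\le C\|\Delta V\|_\infty\le C\tau^{-4}$. Taylor's formula at distance $\sqrt\zeta$ gives
$$|\nabla g(x)|\le2\sqrt\zeta/\omega+C\tau^{-4}\zeta^{1/4}\le\zeta^{1/5}.$$
Together with (4.11), this bounds $|K(x)|$ itself by the right side of (4.7). So (4.7) holds in both cases.

*Step 3. Eliminating the pressure.* Let $dM=\eta_\delta(x-y)\,dm(y)\,dx$. In integrals against $M$, the vector $\nu$ is evaluated at $y$ and everything else at $x$. Thus $\int X\cdot\nu\,dM=\int X\cdot\nabla f$, and the $x$-marginal of $M$ is $m_\delta\,dx$.

Put $\phi=f_\delta$. By (2.4) with $X=\nabla\psi_\delta$,
$$\varepsilon^2\int\rho\nabla p\cdot\nabla\psi_\delta=\int(\sigma_\delta-\phi)\,dm-\int\rho p(\sigma_\delta-\phi)-\int\nu\cdot K\nu\,dM.$$
By (2.3),
$$\int\sigma_\delta\,dm-\int\rho p\sigma_\delta\ge-\int f|\nabla\sigma|.$$

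For the terms containing $\phi$, test (2.1) with $u=(\beta-\phi)\rho+\beta\phi\ge0$. We have $Du=(\beta-\phi)D\rho+(\beta-\rho)\nabla\phi$ and $|\nabla\phi|\le(m_\delta)_\delta$. Hence $J(u)\le2\beta J(\rho)-2\int\phi\,dm$, and (2.1) gives
$$\int\rho p\phi\ge2\int\phi\,dm-\beta\int p(\rho-\phi)\ge2\int\phi\,dm-C\delta/\tau.$$
The last inequality uses $|\nabla p|\le C/\tau$. Since $\int\phi\,dm=\int f\,dM$, we conclude that
$$\varepsilon^2\int\rho\nabla p\cdot\nabla\psi_\delta\ge S-C\tau^2,\qquad S:=\int(f-\nu\cdot K\nu)\,dM-\int f|\nabla\sigma|.\tag{4.12}$$

*Step 4. The main identity.* We have $|\nabla\sigma|\le n\cdot\nabla\sigma+C\iota$ and $\nabla\sigma=\nabla f+\operatorname{div}K$. Also $K:Dn=\varepsilon^2v|Dn|^2$ by (1.3). Integration by parts gives
$$S\ge\int\big[f(1-n\cdot\nu)-(\nu-n)\cdot K\nu\big]dM+\varepsilon^2\int fv|Dn|^2-C\iota.\tag{4.13}$$

Put $w=\nu-n$ and $b=\Pi Kn$. Both $\nu$ and $n$ are unit vectors, so $1-n\cdot\nu=-n\cdot w=|w|^2/2$. Since $\operatorname{tr}K=\sigma-f$, the bracket in (4.13) equals
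$$\tfrac12\big(\sigma-\operatorname{tr}(\Pi K)\big)|w|^2-w\cdot Kw-b\cdot\nu.\tag{4.14}$$
Writing $w=\Pi w-\frac12|w|^2n$ shows that
$$|w\cdot Kw|\le(|\Pi K|+|K||w|)\,|w|^2.$$

The last term of (4.14) is linear in $\nu$, so it can be integrated by parts again. As $b\perp n$, we have $|b\cdot\nabla\sigma|\le C\iota|K|$. Moreover, summing over repeated indices,
$$b=\varepsilon^2v\,n_k\partial_kn,\qquad\nabla f=\nabla\sigma-\varepsilon^2\Delta(vn),\qquad v\Delta(vn)=\partial_j(v^2\partial_jn)+(v\Delta v)n.$$
Therefore
$$\begin{aligned}-\int b\cdot\nu\,dM&=\varepsilon^4\int n_k\partial_kn\cdot\partial_j(v^2\partial_jn)+O(L\iota)\\&=\frac{\varepsilon^4}2\int\operatorname{div}(v^2n)|Dn|^2-\varepsilon^4\int v^2\,\partial_jn_k\,\partial_kn\cdot\partial_jn+O(L\iota).\end{aligned}$$
Now $\operatorname{div}(v^2n)=2v\Delta\psi-v^2\operatorname{div}n$ and $\varepsilon^2v|Dn|=|\Pi K|$. Hence
$$-\int b\cdot\nu\,dM\ge\varepsilon^2\int(\sigma-f-C|\Pi K|)\,v|Dn|^2-CL\iota.$$
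When this is inserted in (4.13), the terms containing $f$ cancel:
$$S\ge\frac12\int\big(\sigma-C|\Pi K|-C|K||w|\big)|w|^2dM+\varepsilon^2\int\big(\sigma-C|\Pi K|\big)v|Dn|^2-CL\iota.\tag{4.15}$$

*Step 5. Conclusion.* By (4.7) and $\omega L\to0$, both parentheses in (4.15) are at least $\sigma/2-C\zeta^{1/5}$ on $U$. By (4.6), they are at least $\sigma/2-CL$ elsewhere. Thus (4.5) gives
$$S\ge\frac{\varepsilon^2}2\int\sigma v|Dn|^2-CL\tau^{1.012}J(\rho)-CL\iota.$$
Where $\nabla\sigma\ne0$, we have $\lim_{\iota\to0}v|Dn|^2\ge H''(\sigma)|\nabla\sigma||\mathrm{II}|^2$. Fatou's lemma, the coarea formula and (4.12) yield
$$\int\rho\nabla p\cdot\nabla\psi_\delta\ge\tfrac12\mathcal D-C\tau^{0.03}(1+J(\rho)).$$

Finally, use $\psi$ as a competitor in $F_\tau(\mu)$. Since $\mu=T_\#\rho$, Taylor's formula and (4.6) give
$$F_\tau(\mu)-F_\tau(\rho)\ge\int\psi_\delta(\mu-\rho)\ge\tau\int\rho\nabla p\cdot\nabla\psi_\delta-\frac{CL}{\varepsilon^2}W_2^2(\rho,\mu).$$
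This proves (4.3). ∎

## 5. Proof of Theorem 1

### Compactness and entropy decay

Let $\beta=\sup\rho_0$. Define $p^\tau,\sigma^\tau,\mathcal D^\tau$ by the same interpolation as $\rho^\tau$. The last two depend on $H$.

By minimality, $J(\rho_k)$ is nonincreasing and $\sum_kW_2^2(\rho_k,\rho_{k-1})\le2\tau J(\rho_0)$. The terms $\tau\Lambda$ in Lemma 2.2 telescope. Hence $\rho^\tau\le\beta$ and
$$\int_0^\infty\!\!\int\rho^\tau|\nabla p^\tau|^2\le2J(\rho_0),\qquad\int_0^t\!\!\int\rho^\tau|p^\tau|^2\le C(1+t).\tag{5.1}$$
Also $W_2^2(\rho^\tau(t),\rho^\tau(t'))\le C(|t-t'|+\tau)$, and all iterates lie in one compact subset of $L^1$.

By the Arzelà–Ascoli and Helly theorems, there is a subsequence along which:

- $\rho^\tau(t)\to\rho(t)$ in $L^1$, locally uniformly in $t$, with $\rho\in C([0,\infty);L^1)$;
- $J(\rho^\tau(t))\to\mathcal E(t)$ for every $t$, where $\mathcal E$ is nonincreasing and $\mathcal E(t)\ge J(\rho(t))$;
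- $\rho^\tau\nabla p^\tau\rightharpoonup j$ in $L^2((0,\infty)\times\mathbb T)$.

For smooth $\phi$,
$$\int\phi(\rho_{k-1}-\rho_k)=\tau\int\rho_k\nabla p_k\cdot\nabla\phi+O\big(W_2^2(\rho_k,\rho_{k-1})\big).$$
It follows that $\partial_t\rho=\operatorname{div}j$.

Sum (4.3) over the time steps, and use (4.1) and $L\tau/\varepsilon^2\to0$. For $0\le t<t'$ and admissible $H$,
$$\int H(\rho(t'))+\frac12\limsup_{\tau\to0}\int_{t+\tau}^{t'}\mathcal D^\tau\le\int H(\rho(t)).\tag{5.2}$$
Up to affine terms, admissible functions approximate any convex function uniformly on $[0,\beta]$. This proves (c). So far (ND) has not been used.

### Two geometric lemmas

**Lemma 5.1.** *Let $\Sigma$ be a regular level set of a smooth function on $\mathbb T$. Suppose that, in each coordinate direction, the lines missing $\Sigma$ form a set of measure at least $\theta>0$. Then*
$$\mathcal H^{d-1}(\Sigma)\le C\theta^{-2}\int_\Sigma|\mathrm{II}|^2 .$$

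*Proof.* Let $N$ be the unit normal. The operator $N_i\partial_k-N_k\partial_i$ is tangential. By the divergence theorem, $\int_\Sigma(N_i\partial_k-N_k\partial_i)g=0$ for smooth $g$. Take $g=\phi N_i$ with $\phi$ independent of $x_i$. Then
$$\Big|\int_\Sigma N_i^2\,\partial_k\phi\Big|\le C\|\phi\|_\infty\int_\Sigma|\mathrm{II}|.$$
So the projection of $N_i^2\,\mathcal H^{d-1}|_\Sigma$ onto $\mathbb T^{d-1}$ is a BV function with variation at most $C\int_\Sigma|\mathrm{II}|$. It vanishes on a set of measure at least $\theta$. Poincaré's inequality gives $\int_\Sigma N_i^2\le C\theta^{-1}\int_\Sigma|\mathrm{II}|$. Sum over $i$ and apply Cauchy–Schwarz. ∎

**Lemma 5.2.** *If $0\le u_k\to u$ in $L^1$ and $J(u_k)\to J(u)<\infty$, then $\liminf\lambda_i(u_k)\ge\lambda_i(u)$.*

*Proof.* On a circle, the functional $\operatorname{Var}g+2\inf g$ is lower semicontinuous in $L^1$. Indeed, if $g_k\to g$ and $b=\inf g$, then
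$$\operatorname{Var}g_k=\operatorname{Var}(g_k\vee b)+\operatorname{Var}(g_k\wedge b)\ge\operatorname{Var}g+2(b-\inf g_k)-o(1).$$
By slicing and Fatou's lemma, $|D_iu|(\mathbb T)+2\lambda_i(u)$ is lower semicontinuous on nonnegative functions. By Reshetnyak's theorem, $|D_iu_k|(\mathbb T)\to|D_iu|(\mathbb T)$. The claim follows. ∎

### Convergence for a short time

**Proposition 5.3.** *Suppose that $\mathcal E(t_0)=J(\rho(t_0))$ and that $\rho(t_0)$ satisfies (ND). Then $\inf\rho(t)>0$ for all $t>t_0$. Moreover, there is $t_1>t_0$ such that, for a.e. $t\in(t_0,t_1)$,*
$$\mathcal E(t)=J(\rho(t)),\qquad j(t)=\rho(t)\nabla p(t)\ \text{ with }\ p(t)\in H^1\cap\partial J(\rho(t)).\tag{5.3}$$

*Proof. Step 1. The dissipation controls the low level sets.* Put $a=\frac13\min_i\lambda_i(\rho(t_0))$, so that $0<a\le\frac13$. By Lemma 5.2, there is $\gamma>0$ such that $\min_i\lambda_i(u)\ge2a$ whenever
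$$u\ge0,\qquad\|u-\rho(t_0)\|_1<\gamma,\qquad J(u)<J(\rho(t_0))+\gamma.$$
Choose $t_1>t_0$ with $\|\rho(t)-\rho(t_0)\|_1<\gamma/2$ on $[t_0,t_1]$.

Fix an admissible $H$. For $t>t_0$ we have $J(\sigma^\tau(t))\le J(\rho^\tau(t_0))\to J(\rho(t_0))$. By Proposition 4.1, for small $\tau$ the three conditions above hold for $u=\sigma^\tau(t)$ and all $t\in(t_0,t_1]$.

In each coordinate direction, the lines on which $\sigma^\tau(t)>a$ therefore have measure at least $a/\beta$. Lemma 5.1 gives
$$\mathcal D^\tau(t)\ge c\int_0^asH''(s)\operatorname{Per}\{\sigma^\tau(t)>s\}\,ds.\tag{5.4}$$
Here $c$ and $t_1$ do not depend on $H$.

*Step 2. Positivity.* Put $y_s(t)=\int(1-\rho(t)/s)_+$. For $s<a$, the set $\{\sigma^\tau>s\}$ has measure at least $1/(2\beta)$. The isoperimetric inequality on $\mathbb T$ gives
$$\operatorname{Per}\{\sigma^\tau>s\}\ge c\,|\{\sigma^\tau\le s\}|^{1-1/d}\ge c\Big(\int(1-\sigma^\tau/s)_+\Big)^{1-1/d}.$$
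Insert this and (5.4) in (5.2), and let $\tau\to0$. Then let $H''$ tend to a Dirac mass at $s\in(0,a)$. Since $\int(\rho-s)_+=1-s+sy_s$, we obtain
$$y_s(t')+c\int_t^{t'}y_s^{1-1/d}\le y_s(t)\qquad(t_0\le t<t'\le t_1).$$
Consequently,
$$y_s(t)^{1/d}\le\big(y_s(t_0)^{1/d}-c(t-t_0)/d\big)_+.$$
As $s\to0$, $y_s(t_0)\le|\{\rho(t_0)<s\}|\to0$. So for each $t\in(t_0,t_1]$ there is $s>0$ with $\rho(t)\ge s$. By (c), this bound persists at later times.

*Step 3. The iterates have no thin layers of vacuum.* Fix $t_2\in(t_0,t_1)$ and put $I=(t_2,t_1)$. Choose $\alpha\in(0,a)$ with $\rho(t)\ge\alpha$ for $t\ge t_2$. Let
$$g(s)=\min\{(s-\alpha/4)_+,\ \alpha/4\}.$$

For $\kappa>0$, choose an admissible $H$ with $H''=1$ on $[0,\alpha/2]$ and $H''=\kappa$ on $[\alpha,\infty)$. Since the mass is conserved, $\int H(\rho)$ decreases by at most $\kappa\beta/2$ over $I$. By (5.2) and (5.4),
$$\limsup_{\tau\to0}\int_IJ(g(\sigma^\tau))\le C\kappa,$$
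with $C$ independent of $\kappa$.

We transfer this bound to $\rho^\tau$. Since $(c_0-\varepsilon^2\Delta)\psi\le f$, we have $\sigma^\tau\le C_He^{-c_Hh/\varepsilon}<\alpha/4$ at distance more than $h$ from $\operatorname{spt}\rho^\tau$. By Lemma 2.3, $|p^\tau|\le C/h$ wherever $g(\rho^\tau)\ne g(\sigma^\tau)$. Thus (2.1) and (2.2) give
$$J(g(\rho^\tau))=\int p^\tau g(\rho^\tau)\le J(g(\sigma^\tau))+\frac Ch\|\rho^\tau-\sigma^\tau\|_1\le J(g(\sigma^\tau))+C_H\frac\varepsilon h.$$
Letting $\tau\to0$ and then $\kappa\to0$ shows that $\int_IJ(g(\rho^\tau))\to0$.

By the coarea formula, at each time step we can choose $s\in(\alpha/4,\alpha/2)$ satisfying (2.2) and $\operatorname{Per}(E_s)\le\frac4\alpha J(g(\rho^\tau))$. Let $\chi^\tau$ be the indicator of this level set. Then
$$\int_IJ(\chi^\tau)\to0,\qquad\chi^\tau\le\frac4\alpha\rho^\tau,\qquad\chi^\tau\to1\ \text{in }L^1(I\times\mathbb T).\tag{5.5}$$

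*Step 4. Passing to the limit.* By (5.1) and (5.5), along a further subsequence,
$$\chi^\tau p^\tau\rightharpoonup p,\qquad\chi^\tau\nabla p^\tau\rightharpoonup Y\qquad\text{in }L^2(I\times\mathbb T).$$
Let $\Theta_k$ denote truncation to $[-k,k]$. Then
$$D\big(\chi^\tau\Theta_k(p^\tau)\big)=\chi^\tau\nabla\Theta_k(p^\tau)+\Theta_k(p^\tau)D\chi^\tau.$$
For fixed $k$, the last term tends to zero by (5.5). By Chebyshev's inequality, removing $\Theta_k$ changes $\chi^\tau\Theta_k(p^\tau)$ and $\chi^\tau\nabla\Theta_k(p^\tau)$ by $O(1/k)$ in $L^1$. Hence $Y=\nabla p$.

By (5.1) and Cauchy–Schwarz, $(1-\chi^\tau)\rho^\tau(|p^\tau|+|\nabla p^\tau|)\to0$ in $L^1$. Since $\rho^\tau\to\rho$ in $L^2$, it follows that
$$j=\rho\nabla p\ \text{ on }I\times\mathbb T,\qquad\int_I\mathcal E=\lim\int_I\!\int p^\tau\rho^\tau=\int_I\!\int p\rho.\tag{5.6}$$

For smooth $u$, (2.3) gives $\int\chi^\tau p^\tau u\le J(u)+\|u\|_\infty J(\chi^\tau)$. Pass to the limit for a countable $C^1$-dense family of $u$, and then use mollification. For a.e. $t\in I$, we get $\int p(t)u\le J(u)$ for all $u\in BV\cap L^2$.

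In particular, $\int p\rho\le J(\rho)\le\mathcal E$ a.e. in $I$. By (5.6), equality holds throughout. This proves (5.3) on $I$. The function $p(t)$ has mean zero, so it is determined by $j(t)$. We may therefore let $t_2\downarrow t_0$. ∎

### Continuation

Proposition 5.3 applies at $t_0=0$. Thus $\inf\rho(t)>0$ for $t>0$. Let $t^*>0$ be the supremum of the times up to which (5.3) holds a.e.

On a compact interval $[t,t']\subset(0,t^*]$, the density is bounded below. Since $j\in L^2$, we have $p\in L^2(t,t';H^1)$ and $\partial_t\rho\in L^2(t,t';H^{-1})$.

We use the following chain rule [Br, Lemme 3.3]. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space. If $u$ is $H^1$ in time and $\xi\in\partial\Phi(u)$ is $L^2$ in time, then $\Phi(u)$ is absolutely continuous on the closed interval, with derivative $\langle\xi,u'\rangle$.

Apply this in the mean-zero space $H^{-1}$, with $\Phi=J$, $u=\rho-1$ and $\xi=-\Delta p$. It gives
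$$J(\rho(t'))+\int_t^{t'}\!\!\int\rho|\nabla p|^2=J(\rho(t)).\tag{5.7}$$

Suppose $t^*<\infty$. By (5.7), $J(\rho(\cdot))$ is continuous from the left at $t^*$. Since $\mathcal E$ is nonincreasing,
$$J(\rho(t^*))\le\mathcal E(t^*)\le\mathcal E(t^*-)=J(\rho(t^*)).$$
Also $\inf\rho(t^*)>0$. So Proposition 5.3 applies at $t^*$, which contradicts the definition of $t^*$. Hence $t^*=\infty$, and (a) holds.

Lower semicontinuity and $J(\rho(t))\le J(\rho_0)$ give $J(\rho(t))\to J(\rho_0)$ as $t\downarrow0$. So (5.7) implies (b). The monotone function $\mathcal E$ agrees with the continuous function $J(\rho(\cdot))$ a.e. and at $0$, hence everywhere. Monotonicity then makes the convergence of the energies locally uniform.

It remains to prove finite-time relaxation; compare [GK] for the $H^{-1}$ flow. We have $J(\rho)=\int p(\rho-1)$. Boundedness and the Sobolev inequality give $\|\rho-1\|_2^2\le CJ(\rho)^{d/(d-1)}$. For a.e. $t\ge1$ with $J(\rho(t))>0$, Poincaré's inequality therefore yields
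$$-\frac d{dt}J(\rho)\ge c\|p\|_2^2\ge c\,\frac{J(\rho)^2}{\|\rho-1\|_2^2}\ge c\,J(\rho)^{\frac{d-2}{d-1}}.$$
The exponent is less than $1$, so $J(\rho(t))$ vanishes in finite time. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We prescribe $\rho_1$ and its pressure, and recover $\rho_0$ by transport. In this section, $\|\cdot\|$ is the operator norm.

**Lemma 6.1.** *For each $d\ge2$, there are a nonempty bounded smooth open set $A\subset\mathbb R^d$, a field $z\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and a number $\tau>0$ with the following properties. The field satisfies $|z|\le1$ and equals the outer unit normal on $\partial A$. The function $p=-\operatorname{div}z$ satisfies*
$$\tau\|D^2p\|<1\ \text{ on }\mathbb R^d,\qquad\det(I+\tau D^2p)<1\ \text{ on }\overline A.\tag{6.1}$$

*Proof of Theorem 2.* The lemma is invariant under $(A,z,\tau)\mapsto(\lambda A,z(\cdot/\lambda),\lambda^3\tau)$ and under translations. So for every small $\tau$, we can place $A$ and $\operatorname{spt}z$ inside a small ball in $\Omega$. On the torus, extend periodically.

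By (6.1), $|x|^2/2+\tau p$ is uniformly convex. Its gradient $T$ is a diffeomorphism, equal to the identity outside the ball. Let $\rho_1=c$ on $A$ and $\rho_1=2^dc$ elsewhere, with $c$ chosen to give mass one. Put $\rho_0=T_\#\rho_1$.

We have $\rho_0\circ T=\rho_1/\det DT$. By (6.1), $\max_{\overline A}\det DT<1$ and $\max\det DT<2^d$. Hence
$$\inf\rho_0>c=\inf\rho_1.$$

We check that $\rho_1$ is the JKO step from $\rho_0$. The properties of $z$ give $J(\rho)\ge\int p\rho$ for all $\rho$, with equality for $\rho_1$. By convexity, for all $x,x'$,
$$p(x')+\frac{|x'-T(x)|^2}{2\tau}\ge p(x)+\frac{|x-T(x)|^2}{2\tau}.$$
Integrate with $(x',T(x))$ distributed according to an optimal plan between $\rho$ and $\rho_0$. This gives
$$J(\rho)+\frac{W_2^2(\rho,\rho_0)}{2\tau}\ge J(\rho_1)+\frac{W_2^2(\rho_1,\rho_0)}{2\tau}.$$

Finally, $\rho_0$ is constant outside the ball, so it can be mollified without changing its mass or lowering its infimum. By BV compactness and uniqueness, the JKO steps of the mollified data converge to $\rho_1$ in $L^1$. So for a fine mollification $\tilde\rho_0$, the step $\tilde\rho_1$ satisfies $\inf\tilde\rho_1<\inf\tilde\rho_0$.

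The step $\tilde\rho_1$ is also bounded below. Indeed, (2.1) and (2.2) hold on $\Omega$ by the proof of Lemma 2.1, taking $\mathcal K$ to be the normalized $C/\tau$-Lipschitz functions. For fixed $\tau$, the pressures $\tilde p$ are uniformly bounded. For a.e. $s\in(0,c/2)$, comparing $\{\tilde\rho_1>s\}$ with $\Omega$ gives
$$\operatorname{Per}(Z;\Omega)\le\|\tilde p\|_\infty|Z|,\qquad Z=\{\tilde\rho_1\le s\}.$$
Since $|\{\tilde\rho_1\le c/2\}|\to0$, the relative isoperimetric inequality forces $|Z|=0$ for fine mollifications. Hence $\tilde\rho_1\ge c/2$. ∎

*Proof of Lemma 6.1.* First let $d=2$. Then
$$\det(I+\tau D^2p)=1+\tau(\Delta p+\tau\det D^2p).$$
We confine the positive part of $\Delta p$ to a thin boundary layer. In that layer, a harmonic oscillation makes $\det D^2p$ very negative.

*The field.* Fix a large constant $a$, and then an integer $N$ large in terms of $a$. In polar coordinates $(r,\theta)$, define the polynomial field
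$$z^0=u(r)e_r-\frac aNr^{N+1}\sin(N\theta)\,e_\theta,\qquad u(r)=\frac{r+r^3}2+\frac{r-r^{2N+1}}N.$$
On $[0,1]$ we have $u'\ge(\frac12+\frac1N)(1-r^2)$, so $u$ increases from $0$ to $1$. Also
$$p^0:=-\operatorname{div}z^0=-1-\frac2N-2r^2+\Big(2+\frac2N\Big)r^{2N}+ar^N\cos N\theta.$$

Introduce
$$y=N\log r,\qquad\varphi=N\theta,\qquad Y=y+\frac aN\cos\varphi,\qquad U(y)=1+2y-e^{2y}\le0.$$
Let $A=\{Y<0\}$, including the origin. On $|y|\le2$, put
$$z^1=\Big(1+\frac{U(Y)}N\Big)\frac\xi{|\xi|},\qquad\xi=e_r-\frac aNe^Y\sin\varphi\;e_\theta.$$
Then $|z^1|\le1$. On $\partial A$, the field $z^1=\nabla Y/|\nabla Y|$ is the outer normal.

On $|y|\le2$, the polar components of both $z^0$ and $z^1$ equal
$$\Big(1+\frac{U(y)}N,\ -\frac aNe^y\sin\varphi\Big)+O_a(N^{-2}),\tag{6.2}$$
with the error measured in $C^3$ in the variables $(y,\varphi)$. Since $u$ is increasing and $U(-1)<0$, on $\{y\le-1\}$ we have $|z^0|^2\le1-c/N+O_a(N^{-2})\le1$.

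Define $z$ as follows:

- $z=z^0$ for $y\le-2$;
- $z=z^1$ for $|y|\le1$;
- $z=\vartheta(r)e_r$ for $y\ge2$, where $0\le\vartheta\le1$ is a fixed cutoff equal to $1$ on $[0,2]$.

On the two remaining annuli, interpolate convexly using fixed smooth cutoffs in $y$. Then $z$ is smooth and compactly supported, $|z|\le1$, and $z$ is the outer normal on $\partial A$.

*The Hessian.* Each Cartesian derivative costs at most a factor $CN$ in (6.2). Hence $\|D^2p\|\le C_0aN^2$ everywhere, where $C_0$ is an absolute constant once $N$ is large in terms of $a$. On $\{y\le1\}$, we also have $D^2(p-p^0)=O_a(N)$, and this difference vanishes for $y\le-2$. Choose
$$a=\max\{100,80C_0\},\qquad\tau=\frac1{2C_0aN^2}.$$
The first condition in (6.1) holds.

On $\overline A$, put $q=N^2r^{2N-4}\le2N^2$. Write $D^2p=B+E$ with $B=D^2(ar^N\cos N\theta)$. The eigenvalues of $B$ are $\pm b$, where $b^2=a^2(N-1)^2q$. Where $y\ge-2$ we have $q\ge e^{-4}N^2$, so the error $O_a(N)$ is $o(q)$. The formula for $p^0$ thus gives, for large $N$,
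$$\Delta p\le-8+10q,\qquad\|E\|\le4+10q.$$
Therefore
$$\det D^2p\le-b^2+2b\|E\|+\|E\|^2\le-\frac{b^2}2+96+600q^2\le96-\frac{a^2N^2q}4.$$
It follows that, on $\overline A$,
$$\Delta p+\tau\det D^2p\le-8+96\tau+\Big(10-\frac a{8C_0}\Big)q<0.$$
This proves the lemma for $d=2$.

*Higher dimensions.* Write $x=(x',x_d)$ and rotate the planar example about a distant axis. Evaluate the planar objects at $(|x'|-R,x_d)$, and set
$$\tilde z=z_1\frac{x'}{|x'|}+z_2e_d,\qquad\tilde A=\{x:(|x'|-R,x_d)\in A\}.$$
For large $R$, the field $\tilde z$ is smooth and compactly supported, $|\tilde z|\le1$, and $\tilde z$ is the outer normal on $\partial\tilde A$. Its pressure is $\tilde p=p-(d-2)z_1/|x'|$.

In an adapted orthonormal frame, $D^2\tilde p=\operatorname{diag}(D^2p,0)+O(1/R)$ uniformly. The strict inequalities (6.1) therefore persist for large $R$. ∎
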